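\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Far-Apart Bases in Matroids:\\ Tight Hardness, and How Sampling Gets Past It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
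The \emph{Diverse Matroid Bases} problem asks for $k$ bases of a matroid whose minimum pairwise distance is as large as possible. Goswami, Livanos, Manurangsi, Merino, Park and Srinivasan recently approximated it within $1/6$ in polynomial time and within $1/2-\eps$ in quasi-polynomial time. They left open whether it is NP-hard when $k$ is given in unary. We prove that \emph{every ratio above $1/2$ is NP-hard}, even for matroids of rank four whose bases are listed in the input.

We then show that, outside one narrow range of parameters, the obstruction is essentially an additive error of one. Let $D$ be the diameter of the basis-exchange graph. We find $k$ bases at distance $\mathrm{OPT}-1$ in time $f(D)\poly(n,k)$. For large $k$ we reach distance $(1-\eps)\mathrm{OPT}-1$ in polynomial time, unless $D$ lies between $\log k/\log\log k$ and $\log k$ up to constants. The excluded range contains the problem of constructing optimal binary codes.

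Finally, we prove that $|\Ball(A,t)|\le|\Ball(B,3t)|$ for any two bases $A,B$ of any matroid. For representable matroids we replace $3$ by the optimal constant $2$. As a consequence, uniform sampling with rejection is a constant-factor approximation for every $k$, and the optimal value can be estimated within a constant factor in time $\poly(n)$ even when $k$ is exponentially large.
\end{abstract}

\section{Introduction}

The \emph{$k$-diversity} of a metric space is the largest distance at which $k$ points can be kept from one another. In the Hamming cube it is the best minimum distance of a code with $k$ words. In the solution space of an optimization problem it measures how different $k$ alternative solutions can be.

We consider the bases of a matroid $M$ with the distance $d(A,B)=|A\setminus B|$, which is the shortest-path distance in the basis-exchange graph. The $k$-diversity of this space is denoted by $\diam_k(M)$, so that $\diam_2(M)$ is its diameter. The \emph{Diverse Matroid Bases} (DMB) problem is to find $k$ bases attaining $\diam_k(M)$. It generalizes the problem of packing disjoint bases.

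Fomin, Golovach, Panolan, Philip and Saurabh~\cite{FGPPS} showed that DMB is fixed-parameter tractable in $k$ and the distance together. They also gave two hardness results, one using weights on the elements and the other a binary encoding of $k$. Neither excludes an exact algorithm for DMB running in time polynomial in $k$ and the size of the ground set. Maximizing the \emph{sum} of the distances is possible in such time~\cite{HKKO}.

The starting point of this paper is the work of Goswami et al.~\cite{G+}. They approximate DMB within $1/6$ in polynomial time and within $1/2-\eps$ in quasi-polynomial time, and they single out hardness for unary $k$ as a major open problem. Both algorithms use farthest insertion~\cite{Gon}, whose guarantee stops at $1/2$. That ratio is optimal in general metric spaces~\cite{RRT}, but matroids have far more structure.

\begin{question}\label{q:half}
Is DMB hard for unary $k$? Can the ratio $1/2$ be beaten?
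\end{question}

The main structural theorem of~\cite{G+} says that two uniformly random bases are at expected distance at least $\diam_2(M)/16$. For larger $k$, the same paper shows that $k$ random bases can lose a factor $\log k$. Following the Gilbert--Varshamov construction, one can instead reject samples that land near earlier ones. The analysis then depends on comparing balls with different centers, a question raised in~\cite{G+}. Their Lemma~4.11 gives
\begin{equation}\label{eq:old}
|\Ball(A,t)|\le 4^{\diam_2(M)}\,|\Ball(B,2t)|,
\end{equation}
in which the loss is exponential in the diameter.

\begin{question}\label{q:sample}
Do uniformly random bases reveal $\diam_k(M)$, up to a constant factor, for every $k$?
\end{question}

\paragraph{Notation and Algorithmic Perspectives.}
The matroid $M$ has ground set $E$ of size $n$ and family of bases $\cB(M)$. We assume $2\le k\le|\cB(M)|$ and abbreviate $D=\diam_2(M)$ and $d=\diam_k(M)$. The set of bases within distance $t$ of a basis $B$ is $\Ball(B,t)$. Logarithms are natural. Algorithms access $M$ through an independence oracle. They are randomized and succeed with probability $1-\delta$; factors polynomial in $\log(1/\delta)$ are omitted from running times.

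\subsection{Our Contributions}

Table~\ref{tab:summary} lists the computational results.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Restriction}&\textbf{Guarantee}&\textbf{Running time/notes}&\textbf{Reference}\\
\midrule
rank four & any ratio above $1/2$ & NP-hard & Thm.~\ref{thm:hard}\\
none & $d-1$ & $f(D)\poly(n,k)$ & Cor.~\ref{cor:beyond}\\
$D\ll\log k/\log\log k$ & $(1-\eps)d-1$ & $\poly(n,k)$ & Cor.~\ref{cor:beyond}\\
$D\gg\log k$, $k$ large & $(1-\eps)d$ & $\poly(n,k)$ & Thm.~\ref{thm:beyond}\\
none & $d/6$ & uniform samples only & Thm.~\ref{thm:sample}\\
representable & $d/4$ & uniform samples only & Thm.~\ref{thm:sample}\\
none, $k$ in binary & value within $O(1)$ factor & $\poly(n)$ & Thm.~\ref{thm:sample}\\
\bottomrule
\end{tabular}
\caption{Results for DMB, where $d$ is the optimum and $D$ is the diameter.}
\label{tab:summary}
\end{table}

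\paragraph{Tight Hardness.}
Our main theorem answers Question~\ref{q:half}.

\begin{theorem}\label{thm:hard}
Given the list of bases of a rank-four matroid $M$ and an integer $k$ in unary, it is NP-complete to decide whether $\diam_k(M)\ge2$. Hence approximating DMB within any ratio greater than $1/2$ is NP-hard. More generally, for each fixed $c\ge2$, deciding whether $\diam_k(M)\ge c$ is NP-complete in rank $c+2$.
\end{theorem}

Together with~\cite[Corollary~1.7]{G+}, this makes $1/2$ the exact approximation threshold of DMB in randomized quasi-polynomial time, unless all of NP can be solved in such time. In rank four, exact farthest insertion takes polynomial time, so it is an optimal approximation algorithm unless $\mathrm P=\mathrm{NP}$.

\paragraph{Beyond Farthest Insertion.}
The gap in Theorem~\ref{thm:hard} is between two consecutive integers, as in Holyer's hardness theorem for edge coloring. We prove a counterpart of Vizing's theorem as well.

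\begin{theorem}\label{thm:beyond}
There is a $\poly(n,k)$-time algorithm returning $k$ bases whose minimum distance $\lambda$ satisfies both of the following bounds.
\begin{enumerate}
\item $\displaystyle\lambda\ge d-\left\lceil\frac{18D\log(D+1)}{\log k}\,d\right\rceil$.
\item $\lambda\ge(1-2\eps-1/k)\,d$ for every $\eps\in(0,1/2]$ with $D\ge24\eps^{-2}\log k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:beyond}
\begin{enumerate}
\item For some computable $f$, one can find $k$ bases at pairwise distance at least $d-1$ in time $f(D)\poly(n,k)$.
\item For every $\eps>0$ there is a constant $C$ such that the algorithm of Theorem~\ref{thm:beyond} achieves $\lambda\ge(1-\eps)d-1$ whenever $k\ge C$ and
\[
D\notin\left[\frac{\log k}{C\log\log k},\ C\log k\right].
\]
\end{enumerate}
\end{corollary}

The diameter is at most the rank, so Theorem~\ref{thm:hard} shows that the additive error is necessary in both parts.

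\paragraph{Uniform Sampling.}
Our answer to Question~\ref{q:sample} rests on a version of~\eqref{eq:old} with no loss in volume.

\begin{theorem}\label{thm:balls}
For every matroid, all bases $A,B$ and every integer $t\ge0$,
\[
|\Ball(A,t)|\le|\Ball(B,3t)|.
\]
If the matroid is representable over a field, then $3t$ can be replaced by $2t$. For no $t\ge1$ can it be replaced by $2t-1$, even for graphic matroids.
\end{theorem}

\begin{theorem}\label{thm:sample}
\begin{enumerate}
\item For every basis $A$, a uniformly random basis $X$ satisfies
\[
\PP\left[d(A,X)<\tfrac16\diam_k(M)\right]\le\frac1k.
\]
Consequently, greedy selection among $O(k^2\log(k/\delta))$ uniform samples is a $1/6$-approximation for DMB. For representable matroids both statements hold with $1/4$.
\item Given $k$ in binary, one can compute in time $\poly(n)$ an integer $\tau$ with
\[
(\tau-1)/3\le\diam_k(M)\le6(\tau+1).
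\]
\end{enumerate}
\end{theorem}

The case $k=2$ of the first part already implies the $1/16$ theorem of~\cite{G+}. Since $\diam_k(M)\ge1$, the second part estimates the optimum within a constant factor. Obtaining such an estimate from the algorithms of~\cite{G+} takes time polynomial in $k$, which can be exponential in $n$.

\subsection{Technical Overview}

In rank four, two bases are at distance at least two exactly when they share no triple. For Theorem~\ref{thm:hard} we take an almost uniform matroid whose dependent triples decompose a small graph into triangles. By parity, every edge of this graph lies in a further triple that no chosen basis uses. We pick $k$ so that these unused triples must form a second triangle decomposition, disjoint from the first, and we show that deciding whether one exists is NP-hard. Conversely, the existence theorem for designs turns any second decomposition into a packing of $k$ bases.

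For the first part of Theorem~\ref{thm:beyond} we adapt the Singleton bound from coding theory. We encode each basis by an independent set of a rank-$D$ matroid. Erasing up to $d-1$ elements from each word of an optimal solution leaves the words distinct. We choose the erasures so that each remainder has $q^{d-1}$ completions inside a minor with at most $qD$ elements, where $q\ge k^{1/D}/e$ acts as an alphabet size. This minor has so many bases that sampling from it is nearly optimal.

For Theorem~\ref{thm:balls} we let the first center be an arbitrary subset of $E$. An induction in the style of the Sauer--Shelah lemma then removes every element on which the two centers agree. In the remaining case the centers are complementary, so both balls are unions of spheres around $B$, and ultra-log-concavity compares those spheres. In the representable case we show that a polynomial of degree $s$ on the bases is determined by its values on any ball of radius $s$.

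\subsection{Applicability of the results}

The minimum-weight bases of a weighted matroid are the bases of a direct sum of its minors. All our algorithms therefore apply to diverse optimal bases, and representability is preserved. In particular, uniform sampling gives the ratio $1/4$ for spanning trees and minimum spanning trees of every graph. In~\cite{G+} this ratio is obtained for graphs of bounded arboricity.

\subsection{Future directions}

We do not obtain an asymptotic approximation scheme in the range excluded by Corollary~\ref{cor:beyond}. The bases of a direct sum of $D$ copies of $U_{1,2}$ form the $D$-cube. Such a scheme would thus construct binary codes of any fixed rate and nearly optimal distance in time polynomial in their size. We also leave open whether the constant $2$ in Theorem~\ref{thm:balls} is valid for all matroids, and whether the gap in Theorem~\ref{thm:hard} persists for matroids given by rational matrices.

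\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:prelim} collects known tools. Section~\ref{sec:balls} compares balls in general matroids, and Section~\ref{sec:div} gives the algorithms. Section~\ref{sec:special} treats representable and graphic matroids. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard} and can be read independently.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Matroids.}
We follow the notation of~\cite{Oxl}. The rank function is $r_M$, the dual is $M^*$, and restriction and contraction are $M|L$ and $M/L$. For bases $A,B$ we have $|A\sd B|=2d(A,B)$. The bases that agree with a given basis on a set $S$ are, after dropping $S$, the bases of a minor on $E\setminus S$. The next fact is standard, and a form of it underlies~\eqref{eq:old}.

\begin{lemma}\label{lem:pin}
For bases $B,X$ and $S\subseteq E$, some basis $Y$ agrees with $X$ on $S$ and has $d(B,Y)\le|(B\sd X)\cap S|$.
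\end{lemma}
\begin{proof}
If $e\in(B\sd X)\cap S$, symmetric exchange gives $f\in B\sd X$ such that $B\sd\{e,f\}$ is a basis. This removes the disagreement at $e$ and creates no new one. Repeat.
\end{proof}

The diameter equals the maximum size of a common independent set of $M$ and $M^*$; see~\cite[Lemma~3.2]{G+}. By matroid intersection~\cite{Edm}, we can therefore find in polynomial time a partition $E=L\sqcup H$ with
\begin{equation}\label{eq:LH}
r_M(L)+r_{M^*}(H)=D.
\end{equation}

\paragraph{Log-Concavity and Sampling.}
We use three published results.

\begin{lemma}[\cite{ALOV3,BH}]\label{lem:ulc}
Let $M$ have rank $r$, let $S\subseteq E$, and let $m_j$ count the bases with exactly $j$ elements in $S$. Then $m_j/\binom rj$ is a log-concave sequence without internal zeros. In particular, so is $m_j$.
\end{lemma}

\begin{lemma}[\cite{ALOV2}]\label{lem:sampler}
Given positive rational weights $z_e$, one can sample a basis $X$ with probability proportional to $\prod_{e\in X}z_e$, up to total variation distance $\eta$, in time polynomial in $n$, the bit length of the weights and $\log(1/\eta)$.
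\end{lemma}

Our algorithms draw polynomially many samples, so we analyze them as if the samples were exact.

\begin{lemma}[Swap rounding~\cite{CVZ}]\label{lem:swap}
Given $x$ in the base polytope, one can sample in polynomial time a basis $X$ with marginals $x$ that has the following property. For all $a\in[0,1]^E$, $\eps\in[0,1]$ and $0\le\mu\le\sum_ea_ex_e$,
\[
\PP\Big[\sum_{e\in X}a_e\le(1-\eps)\mu\Big]\le\exp(-\eps^2\mu/2).
\]
\end{lemma}

\section{Balls in Matroids}\label{sec:balls}

In this section we prove the first assertion of Theorem~\ref{thm:balls}. Put $\psi(s)=\lceil3s/2\rceil$, and note that $\psi(s+1)\ge\psi(s)+1$. The assertion is the case $Z=A$, $s=2t$ of the following theorem.

\begin{theorem}\label{thm:center}
For every $Z\subseteq E$, every basis $B$ and every integer $s\ge0$,
\[
|\{X\in\cB(M):|X\sd Z|\le s\}|\le|\Ball(B,\psi(s))|.
\]
\end{theorem}

\subsection{Comparing Spheres with a Common Center}

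Fix a basis $B$ and let $m_j$ be the number of bases at distance exactly $j$ from $B$. We first show that a distant sphere is no larger than a suitable nearby one.

\begin{lemma}\label{lem:spheres}
Suppose $m_j>0$, and put $w=n-2j$ and $i=\psi(w)$. If $i<j$, then $m_j\le m_i$.
\end{lemma}

The proof uses an elementary inequality, verified in Appendix~\ref{app:proofs}.

\begin{claim}\label{clm:numeric}
Let $w\ge0$ and $j$ be integers. Put $u=w/2$, $i=\psi(w)$ and $\ell=j-i$. If $\ell\ge1$, then
\[
\frac1\ell\sum_{a=1}^{\ell}\log\frac{i+a}{u+a}\ \ge\ \frac1j\sum_{a=1}^{j}\log\frac{u+a}{a}.
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:spheres}]
Let $r$ be the rank, $\rho=\min\{r,n-r\}$ and $h=n/2$. Then $j\le\rho\le h$, so $w\ge0$. Write $b_l=\binom hl=h(h-1)\cdots(h-l+1)/l!$ and $\gamma_l=m_l/b_l$.

Complementation preserves distances, so Lemma~\ref{lem:ulc}, applied to $M$ or $M^*$, shows that $m_l/\binom\rho l$ is log-concave. The sequence $\binom\rho l/b_l$ is log-concave too, since its successive ratios $(\rho-l)/(h-l)$ are nonincreasing. Hence $\gamma_0,\dots,\gamma_j$ is positive and log-concave. As $\gamma_0=1$, we get $\gamma_i\ge\gamma_j^{i/j}$.

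Next, $m_j\le\binom rj\binom{n-r}j\le b_j^2$, because $(r-l)(n-r-l)\le(h-l)^2$. Thus $\gamma_j\le b_j$. With $\ell=j-i$, the two bounds give
\begin{equation}\label{eq:ratio}
\frac{m_i}{m_j}\ge\frac{b_i}{b_j}\,\gamma_j^{-\ell/j}\ge\frac{b_i}{b_j}\,b_j^{-\ell/j}.
\end{equation}
For $u=h-j=w/2$ we have
\[
\frac{b_i}{b_j}=\prod_{a=1}^{\ell}\frac{i+a}{u+a},\qquad b_j=\prod_{a=1}^{j}\frac{u+a}{a}.
\]
By Claim~\ref{clm:numeric}, the right side of~\eqref{eq:ratio} is at least $1$.
\end{proof}

\subsection{Moving the Center}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
We use induction on $n$.

\smallskip\noindent\textbf{Case I: $Z$ and $B$ agree on some element $e$.}
Let $\cB_0$ consist of the bases that agree with $B$ on $e$, and $\cB_1$ of the others. Each nonempty class is the family of bases of a minor on $E-e$, and we prove the inequality within each class. For $\cB_0$ it is the induction hypothesis for $Z-e$, $B-e$ and $s$.

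For $\cB_1$ there is nothing to prove if $\cB_1=\emptyset$ or $s=0$. Otherwise Lemma~\ref{lem:pin} gives $B'\in\cB_1$ with $d(B,B')=1$. Every member of $\cB_1$ differs from $Z$ at $e$. The induction hypothesis for $Z-e$, $B'-e$ and $s-1$ therefore yields
\[
|\{X\in\cB_1:|X\sd Z|\le s\}|\le|\cB_1\cap\Ball(B',\psi(s-1))|\le|\cB_1\cap\Ball(B,\psi(s))|.
\]

\noindent\textbf{Case II: $Z=E\setminus B$.}
This includes $n=0$. Here $|X\sd Z|=n-2d(B,X)$, so we must show that $\sum_{j\in P}m_j\le\sum_{i\in Q}m_i$, where
\[
P=\{j:m_j>0,\ n-2j\le s\},\qquad Q=\{0,\dots,\psi(s)\}.
\]
For $j\in P\setminus Q$ put $w=n-2j$ and $i=\psi(w)$. Then $i\le\psi(s)<j$, so $i\in Q$, and $m_j\le m_i$ by Lemma~\ref{lem:spheres}. Moreover $i\notin P$, since
\[
n-2i=w+2(j-i)\ge w+2\big(\psi(s)+1-\psi(w)\big)\ge w+2(s-w)+2>s.
\]
As $\psi$ is strictly increasing, $j\mapsto i$ is an injection from $P\setminus Q$ to $Q\setminus P$. Summing $m_j\le m_i$ completes the proof.
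\end{proof}

\section{Diversity}\label{sec:div}

We first derive Theorem~\ref{thm:sample} from Theorem~\ref{thm:balls}. We then give one algorithm for each part of Theorem~\ref{thm:beyond}. Each succeeds with probability at least $1/2$, so the theorem follows by running both $O(\log(1/\delta))$ times and keeping the best output.

\subsection{Diversity via Uniform Sampling}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $B_1,\dots,B_k$ be optimal and let $t=\lfloor(d-1)/6\rfloor$. The balls $\Ball(B_i,3t)$ are pairwise disjoint, and each is at least as large as $\Ball(A,t)$. Hence $|\Ball(A,t)|\le|\cB(M)|/k$. Since $d(A,X)<d/6$ if and only if $d(A,X)\le t$, the probability bound follows. For representable matroids, use $t=\lfloor(d-1)/4\rfloor$ and radius $2t$.

The algorithm is essentially the one used in~\cite{G+} for vertex-transitive exchange graphs. In each of $k$ rounds, draw $\lceil k\log(k/\delta)\rceil$ uniform bases and keep one that is farthest from the bases kept so far. A sample is at distance at least $d/6$ (respectively $d/4$) from all of them with probability at least $1-(k-1)/k=1/k$. Each round thus fails with probability at most $\delta/k$.

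For the second part, fix a basis $B$ and put $V(t)=|\Ball(B,t)|/|\cB(M)|$. Let $\sigma$ be the least integer with $V(\sigma)>1/k$. The first part gives $\sigma\ge d/6$, and in particular $\sigma\ge1$. By Theorem~\ref{thm:balls}, every ball of radius $\lfloor(\sigma-1)/3\rfloor$ holds at most a $1/k$ fraction of the bases. No $k-1$ such balls cover $\cB(M)$, so greedy selection gives $d\ge\lfloor(\sigma-1)/3\rfloor+1$. Therefore
\[
\sigma/3\le d\le6\sigma.
\]
Appendix~\ref{app:volume} shows how to compute an integer $\tau$ with $|\tau-\sigma|\le1$ in time $\poly(n)$.
\end{proof}

\subsection{A Singleton Bound for the Small-Diameter Regime}

Take the partition in~\eqref{eq:LH} and define
\[
N=(M|L)\oplus(M^*|H),\qquad Z(B)=B\sd H=(B\cap L)\cup(H\setminus B).
\]
The matroid $N$ has rank $D$. For bases $B,B'$ of $M$, the set $Z(B)$ is independent in $N$, and $|Z(B)\sd Z(B')|=2d(B,B')$. Moreover, every basis of $N$ has the form $Z(B)$. Indeed, let $I$ be a basis of $M|L$ and $O$ a basis of $M^*|H=(M/L)^*$. Then $H\setminus O$ is a basis of $M/L$, so $B=I\cup(H\setminus O)$ is a basis of $M$ with $Z(B)=I\cup O$.

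We now remove bases from $N$ one at a time. Repeated greedy extraction is also used, for a different purpose, in the compression lemma of~\cite{FGPPS}. Put $F_1=E$, let $A_i$ be a basis of $N|F_i$, and put $F_{i+1}=F_i\setminus A_i$. The sizes $|A_i|$ start at $D$, never increase, and eventually vanish. Define
\[
K_q=A_1\cup\dots\cup A_q,\qquad\cK_q=\{B\in\cB(M):Z(B)\subseteq K_q\}.
\]
We have $|K_q|\le qD$. The family $\cK_q$ is nonempty because $A_1$ is a basis of $N$. It is obtained by prescribing the elements outside $K_q$, so Lemma~\ref{lem:sampler} samples from it uniformly. The key lemma says that it is large for the right $q$.

\begin{lemma}\label{lem:singleton}
Let $s=d-1$, and let $q$ be the largest index with $|A_q|\ge d$. Then
\[
k\le(eq)^D\qquad\text{and}\qquad|\cK_q|\ge\frac{k\,q^{s}}{(D+1)^{6s}}.
\]
\end{lemma}
\begin{proof}
Independence and span refer to $N$ in this proof. Fix an optimal family of $k$ bases. Let $B$ be one of them, and write $Z=Z(B)$ and $K=K_q$.

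\emph{Step 1: erasing.}
The independent set $Z\setminus K$ lies in $F_{q+1}$, so it has at most $s$ elements. Since $F_q$ has rank greater than $s$, we can extend $Z\setminus K$ to an independent set $J\subseteq F_q$ of size exactly $s$. Choose a maximal $W\subseteq Z\setminus J$ such that $W\cup J$ is independent. Then $W\subseteq K$. Also $W\cup J$ spans $Z$, so $|Z\setminus W|\le s$.

If two bases of the optimal family gave the same $W$, their distance would be at most $s<d$. So the sets $W$ are $k$ distinct subsets of $K$ of size at most $D$. Hence $k\le\sum_{i\le D}\binom{qD}i\le(eq)^D$.

\emph{Step 2: completing.}
Let $I\supseteq W$ be independent with $|I|<|W|+s$. Then $I$ does not span $W\cup J$, so it does not span $F_q$. Each of the disjoint sets $A_1,\dots,A_q$ spans $F_q$, so each contains an element outside the span of $I$. Applying this $s$ times gives at least $q^s$ sequences $(e_1,\dots,e_s)$ of distinct elements of $K\setminus W$ for which $I=W\cup\{e_1,\dots,e_s\}$ is independent.

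Fix such a sequence. As $K$ spans $N$, some basis $X$ of $M$ has $I\subseteq Z(X)\subseteq K$. On the set $I\cup(E\setminus K)$, the bases $B$ and $X$ disagree in $|I\setminus Z|+|Z\setminus K|\le2s$ places. Lemma~\ref{lem:pin} gives $Y\in\cK_q$ with $I\subseteq Z(Y)$ and $d(B,Y)\le2s$. In particular,
\[
|Z(Y)\setminus W|\le|Z(Y)\setminus Z|+|Z\setminus W|\le5s.
\]

\emph{Step 3: counting.}
We have mapped at least $kq^s$ tuples $(B,e_1,\dots,e_s)$ into $\cK_q$. Fix an image $Y$, and recall that $|Z(Y)|\le D$. The set $W$ arises from $Z(Y)$ by deleting at most $5s$ elements, which leaves at most $(D+1)^{5s}$ possibilities, and $W$ determines $B$. The sequence lies in $Z(Y)$, which leaves at most $D^s$ possibilities. So $Y$ has at most $(D+1)^{6s}$ preimages.
\end{proof}

On the other hand, few pairs in $\cK_q$ are close.

\begin{lemma}\label{lem:pairs}
For independent uniform $X,Y\in\cK_q$ and an integer $t\ge0$,
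\[
\PP[d(X,Y)\le t]\le\frac{2q^t(D+1)^{3t}}{|\cK_q|}.
\]
\end{lemma}
\begin{proof}
At the cost of a factor $2$, count only pairs with $|Z(Y)|\le|Z(X)|$. If such a pair has $|Z(X)\sd Z(Y)|\le2t$, then $Z(Y)$ arises from $Z(X)$ by deleting at most $2t$ elements and adding at most $t$ elements of $K_q$. Given $X$, this can be done in at most $(D+1)^{2t}(qD+1)^t\le q^t(D+1)^{3t}$ ways.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}, part 1]
The algorithm tries all $q\in\{1,\dots,n\}$ and $t\in\{0,\dots,D\}$. It draws $2k$ independent uniform bases from $\cK_q$ and discards one member of each pair at distance at most $t$. If at least $k$ samples survive, it records $k$ of them. It returns the best record, or arbitrary bases if there is none.

Let $g=\lceil18dD\log(D+1)/\log k\rceil$. The guarantee is trivial if $g\ge d$, so assume $g<d$. This forces $\log k>2D$. Take $q$ and $s$ from Lemma~\ref{lem:singleton} and put $t=s-g\ge0$. Then $\log q\ge(\log k)/D-1\ge(\log k)/(2D)$, and so
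\[
q^g\ge(D+1)^{9d}\ge8(D+1)^{9s}.
\]
By Lemmas~\ref{lem:singleton} and~\ref{lem:pairs}, two samples are within distance $t$ with probability at most
\[
\frac{2(D+1)^{9s}}{k\,q^{g}}\le\frac1{4k}.
\]
The expected number of close pairs is less than $k/2$. With probability at least $1/2$ there are at most $k$ of them. In that case at least $k$ samples survive, at pairwise distance at least $t+1=d-g$.
\end{proof}

\subsection{Rounding in the Large-Diameter Regime}

Swap rounding is used in~\cite{G+} to implement each step of farthest insertion. We avoid the resulting factor $2$ by rounding a single point $k$ times.

\begin{proof}[Proof of Theorem~\ref{thm:beyond}, part 2]
Let $x$ maximize $\sum_ex_e(1-x_e)$ over the base polytope, and let $\mu$ be the maximum. This is the minimum-norm point, computable in polynomial time by submodular minimization~\cite{Fuj}. At the average of the indicator vectors of bases $B_1,\dots,B_k$, the objective equals $k^{-2}\sum_{i,j}d(B_i,B_j)$. Hence $\mu\ge(1-1/k)d$, and the same argument with two bases gives $\mu\ge D/2$.

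Output $k$ independent swap roundings of $x$, and let $X,Y$ be two of them. Conditioned on $X$, the mean of $d(X,Y)=|Y\setminus X|$ is
\[
\mu_X=\sum_{e\notin X}x_e=\sum_{e\in X}(1-x_e),
\]
and the mean of $\mu_X$ is $\mu$. Apply Lemma~\ref{lem:swap} first to $\mu_X$, and then to $|Y\setminus X|$ on the event $\mu_X>(1-\eps)\mu$. This gives
\[
\PP[d(X,Y)\le(1-\eps)^2\mu]\le e^{-\eps^2\mu/2}+e^{-\eps^2(1-\eps)\mu/2}\le2e^{-\eps^2D/8}\le2k^{-3}.
\]
With probability at least $1-1/k$, all pairwise distances exceed $(1-\eps)^2(1-1/k)d\ge(1-2\eps-1/k)d$.
\end{proof}

\subsection{Consequences for Diverse Matroid Bases}

\begin{proof}[Proof of Corollary~\ref{cor:beyond}]
If $\log k\ge18D^2\log(D+1)$, part 1 of Theorem~\ref{thm:beyond} gives $\lambda\ge d-1$, because $d\le D$. Otherwise both $k$ and $d$ are bounded by a function of $D$. We then run, for each target distance $c\le D$, the exact algorithm of~\cite{FGPPS}, which takes time $2^{O(ck^2\log(ck))}\poly(n)$.

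For the second statement, take $C$ large in terms of $\eps$. If $D<\log k/(C\log\log k)$, then $18D\log(D+1)/\log k\le18/C\le\eps$, and part 1 applies. If $D>C\log k$, part 2 gives $\lambda\ge(1-2\sqrt{24/C}-1/C)d\ge(1-\eps)d$.
\end{proof}

\section{Special Cases}\label{sec:special}

We prove the two remaining assertions of Theorem~\ref{thm:balls}.

\subsection{Representable Matroids}

Identify sets with their indicator vectors. We need the following interpolation property.

\begin{lemma}\label{lem:interp}
Let $M$ be representable over a field $\mathbb F$. If a polynomial $f\in\mathbb F[x_e:e\in E]$ of degree at most $s$ vanishes on $\Ball(B,s)$, then it vanishes on every basis.
\end{lemma}
\begin{proof}
Suppose not, and let $X$ be a basis closest to $B$ with $f(X)\ne0$. Then $j=d(B,X)>s$. Contract $B\cap X$ and restrict to $B\sd X$. The resulting minor is represented by a $j\times2j$ matrix $V$ of rank $j$. Let $W$ be a $j\times2j$ matrix of rank $j$ with $VW^{\mathsf T}=0$; it represents the dual of the minor. For each $j$-set $Y\subseteq B\sd X$ put $c_Y=\det V_Y\det W_Y$. By the Cauchy--Binet formula,
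\[
\sum_Yc_Y\prod_{e\in Y}(1+y_e)=\det\big(V\diag(1+y_e)W^{\mathsf T}\big)=\det\big(V\diag(y_e)W^{\mathsf T}\big).
\]
The right side is homogeneous of degree $j$ in the indeterminates $y_e$. Thus $\sum_{Y\supseteq T}c_Y=0$ whenever $|T|<j$. Since $\deg f<j$, it follows that
\[
\sum_Yc_Y\,f\big((B\cap X)\cup Y\big)=0.
\]
The term $Y=X\setminus B$ is nonzero, because both $X\setminus B$ and its complement $B\setminus X$ are bases of the minor. For any other $Y$ with $c_Y\ne0$, the set $(B\cap X)\cup Y$ is a basis of $M$ closer to $B$ than $X$ is, so its term vanishes. This is a contradiction.
\end{proof}

A standard dimension argument finishes the proof; see~\cite{MR} for its connection with the Sauer--Shelah lemma. For $X\in\Ball(A,t)$ let
\[
f_X=\prod_{e\in X\setminus A}x_e\prod_{e\in A\setminus X}(1-x_e).
\]
Then $f_X(Y)$ is $1$ if $X\sd A\subseteq Y\sd A$ and $0$ otherwise. By triangularity, the $f_X$ are linearly independent as functions on $\cB(M)$. They have degree at most $2t$, so by Lemma~\ref{lem:interp} they remain independent on $\Ball(B,2t)$. Hence $|\Ball(A,t)|\le|\Ball(B,2t)|$.

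\subsection{Tightness for Graphic Matroids}

Fix $t\ge1$. Take a path $v_1\cdots v_p$ and join a hub $v_0$ to all its vertices. Let $B$ be the star at $v_0$, and let $A$ be the path $v_0v_1\cdots v_p$.

A tree in $\Ball(B,2t-1)$ uses at most $2t-1$ edges outside $B$, and it can omit only spokes that touch those edges. Hence $|\Ball(B,2t-1)|=O_t(p^{2t-1})$. On the other hand, choose indices $2\le a_1<b_1<\dots<a_t<b_t\le p$, and replace each edge $v_{a_i-1}v_{a_i}$ of $A$ by $v_0v_{b_i}$. This gives $\binom{p-1}{2t}$ distinct trees in $\Ball(A,t)$. For large $p$, therefore, $|\Ball(A,t)|>|\Ball(B,2t-1)|$.

\section{Hardness Results}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by two reductions. A \emph{triangle decomposition} of a simple graph is a partition of its edges into triangles. Deciding whether one exists is NP-complete~\cite{Hol}. A \emph{mate} of a triangle decomposition $\cR$ is a triangle decomposition of the same graph that shares no triangle with $\cR$. In design theory such a pair is called a trade.

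\subsection{Hardness of Finding a Mate}

Our intermediate problem is the following.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Problem:} \textsc{Divisible Mate}\\
\textbf{Input:} A graph $\Gamma$ with a triangle decomposition $\cR$, such that $|\cR|$ is even and the number of members of $\cR$ at each vertex is divisible by $3$.\\
\textbf{Question:} Does $\cR$ have a mate?
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:mate}
\textsc{Divisible Mate} is NP-hard.
\end{lemma}

The first gadget below resembles the transformers of the absorption method~\cite{BKLO}.

\begin{proof}
Let $G$ be an instance of triangle decomposition. We may assume that all degrees are even and that $G$ has $3m\ge3$ edges. Identifying one vertex from each component creates no triangle, so we may also assume that $G$ is connected. Let $v_1,\dots,v_{3m}$ be the vertex sequence of an Euler tour, with indices modulo $3m$.

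\emph{Step 1: a graph with a known decomposition.}
Subdivide an equilateral triangle of side $m$ into unit triangles, and add the resulting grid to $G$ on new vertices. Its boundary is a cycle $u_1\cdots u_{3m}$. The upward unit triangles partition all edges of the grid, and the downward ones partition its non-boundary edges. Join each $u_i$ to $v_i$ and $v_{i+1}$, and call the resulting graph $\Gamma_0$. We color some of its triangles.
\begin{itemize}
\item The triangles $u_iv_iv_{i+1}$ and the upward triangles are \emph{red}. They partition $E(\Gamma_0)$.
\item The triangles $u_{i-1}u_iv_i$ and the downward triangles are \emph{blue}. They partition $E(\Gamma_0)\setminus E(G)$.
\end{itemize}
No triangle has both colors.

\emph{Step 2: divisibility.}
Color the faces of the octahedron red and blue so that adjacent faces differ. Each color class has four triangles, partitions the edges, and covers every vertex twice.

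Take $36$ disjoint copies of $\Gamma_0$, arranged in a $6\times6$ array. Suppose a vertex $v$ lies in $a$ red triangles of $\Gamma_0$. If $a\not\equiv0\pmod3$, place an octahedron on the six copies of $v$ in each row. If $a\equiv2\pmod3$, also place one on the six copies of $v$ in each column. All these octahedra are edge-disjoint.

Let $\Gamma$ be the resulting graph and $\cR$ its set of red triangles. Then $\cR$ decomposes $\Gamma$, and $|\cR|$ is even. A copy of $v$ lies in $a$, $a+2$ or $a+4$ red triangles, according as $a\equiv0$, $1$ or $2\pmod 3$. So $(\Gamma,\cR)$ is a valid instance.

\paragraph{Completeness.}
A triangle decomposition of $G$, used in all $36$ copies together with all blue triangles, is a mate.

\paragraph{Soundness.}
Consider a triangle of $\Gamma$ that contains an edge of a fixed copy of $G$. Edges between copies of $\Gamma_0$ join copies of the same vertex, so the triangle lies in one copy of $\Gamma_0$. If its third vertex is in the grid, that vertex is some $u_i$. The only neighbors of $u_i$ in $G$ are $v_i$ and $v_{i+1}$, so the triangle is red. A mate must therefore cover the edges of this copy of $G$ by triangles of $G$.
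\end{proof}

\subsection{Hardness of Diverse Matroid Bases}

Call a family of triples \emph{divisible} if its size is a multiple of $4$, the number of members containing any given element is a multiple of $3$, and the number containing any given pair is even. A \emph{tetrahedron} is the family of four triples inside a $4$-set; it is divisible. Removing a divisible subfamily from a divisible family leaves a divisible family. We use the minimum-degree form of Keevash's existence theorem for designs~\cite{Kee}.

\begin{theorem}[{\cite[Theorem~1.4]{GKLO}}, for tetrahedra]\label{thm:design}
There are constants $\gamma>0$ and $n_0$ with the following property. A divisible family of triples on $n\ge n_0$ elements, in which every pair lies in at least $(1-\gamma)n$ triples, can be partitioned into tetrahedra.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in NP is clear. Let $(\Gamma,\cR)$ be an instance produced by Lemma~\ref{lem:mate}, with vertex set $U$ of size $p$. Let $n$ be the least integer with
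\[
n\equiv2\pmod6,\qquad n\ge\max\{n_0,\ 2p/\gamma,\ p^3+p\},
\]
and let $E\supseteq U$ have $n$ elements. The congruence makes the family $\binom E3$ of all triples divisible.

Two members of $\cR$ share at most one vertex. They are therefore the dependent triples of a simple rank-three matroid on $U$. Add the elements of $E\setminus U$ as coloops and truncate to rank four. The bases of the resulting matroid $M$ are the $4$-sets that are not contained in $U$ and contain no member of $\cR$. Put
\[
k=\frac14\left(\binom n3-2|\cR|\right).
\]
This is an integer, and $M$ has at least $\binom{n-p}4\ge k$ bases. The list of bases and the unary encoding of $k$ can be written in polynomial time. Two bases are at distance at least $2$ if and only if they contain no common triple. We show that $\diam_k(M)\ge2$ exactly when $\cR$ has a mate.

\paragraph{Completeness.}
Let $\cL$ be a mate. The family $\cR\cup\cL$ has $2|\cR|$ members and covers each pair zero or two times. Each vertex lies in equally many members of $\cL$ and of $\cR$, namely half its degree in $\Gamma$. Hence $\cR\cup\cL$ is divisible.

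For every other triple $T\subseteq U$ choose an element $x_T\in E\setminus U$, using different elements for different triples. The sets $T+x_T$ are bases. No two of them share a triple, and none contains a member of $\cR\cup\cL$. Remove their tetrahedra, together with $\cR\cup\cL$, from $\binom E3$.

The remaining family is divisible and has no triple inside $U$. A pair inside $U$ has lost at most $2(p-2)$ triples, and any other pair at most two. So every pair still lies in at least $n-2p\ge(1-\gamma)n$ triples. By Theorem~\ref{thm:design}, the family splits into tetrahedra. The $4$-set of each has at most two elements in $U$, so it is a basis. Altogether we have bases that cover each triple outside $\cR\cup\cL$ exactly once and cover no other triple. There are $k$ of them, and they are pairwise at distance at least $2$.

\paragraph{Soundness.}
Suppose that $k$ bases are pairwise at distance at least $2$. They cover $4k$ distinct triples, none of them in $\cR$. Let $\cL$ be the family of uncovered triples outside $\cR$. Then
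\[
|\cL|=\binom n3-4k-|\cR|=|\cR|.
\]
Any pair lies in $n-2$ triples, an even number, and each chosen basis containing the pair covers exactly two of them. So each pair lies in an even number of members of $\cR\cup\cL$. An edge of $\Gamma$ lies in exactly one member of $\cR$, and hence in at least one member of $\cL$. But $\Gamma$ has $3|\cR|=3|\cL|$ edges. Thus every member of $\cL$ is a triangle of $\Gamma$, and these triangles partition the edges. In other words, $\cL$ is a mate.

\paragraph{Consequences.}
The optimum is $1$ when there is no mate. When there is one, an algorithm with ratio above $1/2$ returns a solution of value greater than $1$. Such an algorithm therefore decides \textsc{Divisible Mate}.

Finally, fix $c\ge2$ and take the direct sum of $M$ with $c-2$ copies of the rank-one uniform matroid $U_{1,k}$. Each summand adds at most one to every distance. It adds exactly one if the $k$ bases use its $k$ different elements. So the $k$-diversity rises by exactly $c-2$, the rank becomes $c+2$, and the number of bases stays polynomial.
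\end{proof}

\appendix

\section{Missing Proofs}\label{app:proofs}

\begin{proof}[Proof of Claim~\ref{clm:numeric}]
If $w\in\{0,1\}$, then $i=4u$ and $a(a+4u)\ge(a+u)^2$ for all $a\ge1$. So each term on the left is at least the term with the same index on the right. The terms on the right are nonincreasing and $\ell\le j$, which proves this case.

Now let $w\ge2$, so that $u\ge1$, and put $x=\ell/u$. Using $i\ge u+w$ and rearranging the product,
\[
\prod_{a=1}^\ell\frac{i+a}{u+a}\ge\prod_{a=1}^\ell\frac{u+w+a}{u+a}=\prod_{b=1}^w\left(1+\frac\ell{u+b}\right).
\]
The function $y\mapsto\log(1+\ell/y)$ is convex and decreasing, and the average of $u+b$ is $2u+\frac12\le\frac52u$. By Jensen's inequality, the left side of the claim is at least $\frac2x\log(1+\frac{2x}5)$.

For the right side,
\[
\sum_{a=1}^j\log\Big(1+\frac ua\Big)\le\int_0^j\log\Big(1+\frac uy\Big)\,dy=j\log\Big(1+\frac uj\Big)+u\log\Big(1+\frac ju\Big)\le u+u\log\Big(1+\frac ju\Big).
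\]
The function $(1+\log(1+y))/y$ is decreasing and $j/u\ge x+3$. So the right side of the claim is at most $(1+\log(x+4))/(x+3)$. It remains to prove that
\[
F(x)=2(x+3)\log\Big(1+\frac{2x}5\Big)-x\big(1+\log(x+4)\big)\ge0\qquad(x\ge0).
\]
We have $F(0)=0$ and $F'(0)=\frac75-\log4>0$. Moreover,
\[
F''(x)=\frac2{x+5/2}-\frac1{(x+5/2)^2}-\frac{x+8}{(x+4)^2}\ge\frac{8/5}{x+5/2}-\frac{x+8}{(x+4)^2}\ge0,
\]
since $(x+8)(x+\frac52)\le\frac85(x+4)^2$ coefficient by coefficient. Hence $F\ge0$.
\end{proof}

\section{Efficient Volume Estimation}\label{app:volume}

Here we compute the radius $\sigma$ from the proof of Theorem~\ref{thm:sample}, up to an error of one. Let $m_j$ be the sphere sizes around $B$. The largest index $R$ with $m_R>0$ is found by the greedy algorithm. By Lemma~\ref{lem:ulc}, the sequence $m_0,\dots,m_R$ is positive and log-concave.

\paragraph{Estimating the volumes.}
For $z>0$, Lemma~\ref{lem:sampler} samples a basis $X$ with probability proportional to $z^{d(B,X)}$. Let $\pi_z(j)$ be the probability that $d(B,X)=j$. Fix $j<R$. At $z=m_j/m_{j+1}\in[2^{-n},2^n]$, both $j$ and $j+1$ are modes of $\pi_z$, so each has probability at least $1/(n+1)$. Changing $z$ by a factor of at most $1+1/n$ changes every probability by a factor of at most $e$. A geometric grid of $O(n^2)$ values therefore contains some $z$ with $\pi_z(j),\pi_z(j+1)\ge1/(e(n+1))$.

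Estimate both probabilities at every grid point by sampling, to inverse-polynomial additive error. Choose the point at which the smaller estimate is largest. The identity $m_{j+1}/m_j=\pi_z(j+1)/(z\pi_z(j))$ then gives this ratio to any prescribed inverse-polynomial relative error. Put $\theta=1/(n+1)$. Multiplying the ratios, starting from $m_0=1$, we obtain estimates $\widetilde V(t)$ of all the $V(t)$ with relative error at most $\theta/4$. This takes time $\poly(n,\log(1/\delta))$.

\paragraph{Locating the radius.}
Let $\tau$ be the least $t$ with $\widetilde V(t)>1/k$. By unimodality, $m_{t+1}$ is at least every earlier term or at least every later term. Hence
\[
V(t+1)\ge V(t)+\theta\min\{V(t),1-V(t)\}.
\]
Since $1/k\le1/2$, it follows that $V(t)\le1/((1+\theta)k)$ for $t\le\sigma-2$, and that $V(\sigma+1)\ge(1+\theta)/k$. Therefore $\sigma-1\le\tau\le\sigma+1$.

\end{document}
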